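# Maximum independent sets that survive vertex deletion: counterexamples to conjectures arising from Levine's hat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** To attack Levine's hat conjecture, Friedgut, Kalai and Kindler conjectured that deleting a random half of the vertices of a graph reduces a linear independence number by a linear amount. We disprove this. In our examples the independence number does not change at all, with probability arbitrarily close to 1. We also construct $n$-vertex graphs with independence number $(1/2-o(1))n$ in which any set meeting all maximum independent sets has at least $n/(\log n)^{O(1)}$ vertices. The previous record at any positive density was of order $\sqrt n$, and Bollobás, Erdős and Tuza conjectured an upper bound of $o(n)$. Finally, we disprove the proposed extension of Levine's conjecture to monotone families.

## 1. Introduction

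In Levine's game each of $t$ players wears a long stack of hats, coloured black or white by fair coins. Each sees only the other stacks and names a position in her own. The team wins if all the named hats are black. Levine conjectured that the optimal winning probability $V_t$ tends to $0$. Buhler et al. [4] proved that $V_t$ is strictly decreasing and recorded Winkler's bound $V_t=\Omega(1/\log t)$.

Friedgut, Kalai and Kindler [7], later joined by Alon [2], proposed a general approach to the conjecture. Winning sets are independent sets in a Hamming power of a Kneser graph, and adding a player amounts to deleting a random set of vertices. It would therefore suffice to show that random deletion always damages large independent sets. This approach led to three problems, all of which we settle in the negative.

Write $|G|$ for the number of vertices of $G$ and $\alpha(G)$ for its independence number. Let $G(p)$ be the induced subgraph obtained by keeping each vertex independently with probability $p$. Let $h(G)$ be the least size of a vertex set meeting every maximum independent set. Logarithms are to base 2.

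### Random deletion

**Conjecture A** (Conjecture 2.9 in [7] and [2]). *For every $\beta\in(0,1/2)$ there is $\varepsilon>0$ such that every graph with $\alpha(G)\ge\beta|G|$ satisfies $\mathbb E\,\alpha(G(1/2))\le\alpha(G)-\varepsilon|G|$.*

This is a special case of Conjecture 2.8 in the same papers, which allows positively correlated deletions and implies Levine's conjecture. Conjecture A was known for $\beta>1/4$, and for regular graphs when $\beta>1/8$ [1, 2]. The best known upper bound on $\varepsilon$ was $\beta\,2^{-\Omega(1/\beta)}$ [2].

**Theorem 1.** *For every $p\in(0,1]$ and $\delta>0$ there is a graph $G$ with*
$$\alpha(G)\ge \frac p{124}\,|G|\qquad\text{and}\qquad \mathbb P\big[\alpha(G(p))=\alpha(G)\big]\ge1-\delta .$$

Thus Conjectures 2.8 and 2.9 of [7, 2] fail for every $\beta\le1/248$. The density is optimal up to the constant, since $G(p)$ has $p|G|$ vertices on average.

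### Worst-case deletion

The proof in [7] that $V_t$ decreases uses small sets that meet every winning set. For general graphs, Bollobás, Erdős and Tuza conjectured that $\alpha(G)=\Omega(n)$ implies $h(G)=o(n)$, where $n=|G|$ (see [1]). The following was known.

* If $\alpha(G)>n/2$ then $h(G)=1$, by a theorem of Hajnal [8].
* If $G$ is regular and $\alpha(G)\ge(1/4+\varepsilon)n$, then $h(G)=O_\varepsilon(\sqrt{n\log n})$ (Alon [1]).
* There are graphs with $\alpha(G)>n/4$ and $h(G)>\sqrt n/2$ (Alon [1]). This was still the largest known order of magnitude in 2026 [5]. For densities close to $1/2$, the examples in [1] have $h(G)=O(\log n)$.

Friedgut, Kalai and Kindler asked whether $h(G)=O(\sqrt n)$ whenever $\alpha(G)=\Omega(n)$ [7, §3.3].

**Theorem 2.** *There are an absolute constant $K$ and arbitrarily large $n$-vertex graphs $G$ with*
$$\alpha(G)\ge\Big(\frac12-o(1)\Big)n\qquad\text{and}\qquad h(G)\ge\frac n{(\log n)^K}.$$

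So the Bollobás–Erdős–Tuza conjecture, if true, can save at most a polylogarithmic factor over the trivial bound.

**Corollary 3.** *Theorems 1 and 2 hold for regular graphs, with densities $p/248$ and $1/4-o(1)$ respectively.*

In particular, Hajnal's threshold $1/2$ and Alon's threshold $1/4$ are both sharp: just below either one, $h(G)$ can be almost linear.

### The monotone game

In this variant each player names a monotone increasing family containing exactly half of all stacks. The team wins if every stack lies in its owner's family. Conjecture 2.2 of [7, 2], which also implies Levine's conjecture, states that the value of this game tends to $0$ as $t\to\infty$.

**Theorem 4.** *For every $t$, the value of the monotone game tends to $1/2$ as the height of the stacks tends to infinity.*

### Scope and methods

We do not decide Levine's conjecture itself, its version for intersecting families, or the Bollobás–Erdős–Tuza conjecture. Theorem 1 shows that a proof of Levine's conjecture by random deletion must use special properties of the graphs involved.

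Both graph constructions use one idea. We take many copies of a graph and add a relatively small auxiliary part. The auxiliary part cannot increase the independence number further, but it lets a maximum independent set abandon a damaged copy at no cost.

Theorem 2 uses two published constructions, stated below: Alon's Hamming graphs [1, 2] and the dispersers of Ta-Shma, Umans and Zuckerman [10]. It also borrows four standard ideas: graphs of conflicting partial assignments [6], Reed–Solomon superimposed codes [9], majority quorums [11], and routing through random intermediate points [12].

To *join* two vertex sets means to add all edges between them.

## 2. Repairing one copy

Let $k\ge2$ be a power of 2. Let $H$ be a graph whose vertices carry colours from $[k]$. The colouring need not be proper.

Put $q=k^2$ and fix distinct $\lambda_1,\dots,\lambda_{k-1}\in\mathbb F_q$. An affine line in $\mathbb F_q^3$ has *type* $i<k$ if its direction is $(1,\lambda_i,0)$, and type $k$ if its direction is $(0,0,1)$. We consider only lines of these types. There are $k^6$ points and $k^5$ lines.

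Form a graph $H'$ from disjoint copies of $H$, one copy $H_x$ for each point and one copy $H_\ell$ for each line, by adding these edges:

* Join $H_\ell$ to $H_{\ell'}$ whenever $\ell\cap\ell'=\varnothing$.
* If $x\in\ell$ and $\ell$ has type $i$, join $H_\ell$ to the vertices of colour $i$ in $H_x$.

**Lemma 5.** *Let $a$ be an integer with $\alpha(H)\le a$, and put $a'=(k^6+k-1)a$.*

1. *We have $\alpha(H')\le a'$ and $a'/|H'|\ge(1-1/k)\,a/|H|$.*
2. *Let $W\subseteq V(H')$. Call a copy of $H$* sound *if, for every colour $i$, it contains an independent set of size $a$ that lies in $W$ and avoids colour $i$. If at most one copy is unsound, then $W$ contains an independent set of size $a'$.*

*Proof.* (1) Let $I$ be independent. The lines whose copies meet $I$ intersect pairwise, so they have distinct types. If there are at most $k-1$ of them, then $I$ meets at most $k^6+k-1$ copies.

Suppose there are $k$. The lines of types below $k$ are horizontal and intersect pairwise, so they lie in one horizontal plane. The vertical line meets this plane in a single point $u$, which must therefore lie on all $k$ lines. Every vertex of $H_u$ then has a neighbour in $I$. So again $I$ meets at most $k^6+k-1$ copies, and $|I|\le a'$.

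The second inequality follows from $|H'|=(k^6+k^5)|H|$.

(2) If the unsound copy belongs to a point, let $u$ be that point. If it belongs to a line, let $u$ be any point off that line. If there is no unsound copy, choose $u$ arbitrarily.

Take an independent $a$-set inside $W$ from the copy of each of the $k$ lines through $u$. Every point $x\ne u$ lies on at most one of these lines, so these choices exclude at most one colour in $H_x$. Since $H_x$ is sound, it supplies another $a$ vertices. The total is $(k+k^6-1)a$. ∎

### Proof of Theorem 1

For $j\ge0$ put $k_j=2^{j+2}$, so that $\prod_j(1-1/k_j)\ge1/2$. Define $p_0=p/2$ and $p_{j+1}=p_j/(1-1/k_j)$. Then $p_j\le p$ for all $j$.

We construct graphs $G_j$ and integers $a_j\ge\alpha(G_j)$, and write
$$\delta_j=\mathbb P\big[\alpha(G_j(p_j))<a_j\big].$$
Let $G_0$ be a clique on $\lceil61/p\rceil\le62/p$ vertices, and let $a_0=1$. Then $\delta_0\le e^{-61/2}<2^{-44}$.

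Given $G_j$, colour its vertices independently and uniformly from $[k_j]$, and keep each vertex with probability $p_{j+1}$. For any fixed colour, the kept vertices not of that colour induce a graph distributed as $G_j(p_j)$. Hence the graph is unsound with probability at most $k_j\delta_j$. By averaging, we can fix a colouring for which this bound holds over the deletion alone.

With this colouring put $G_{j+1}=G_j'$ and $a_{j+1}=a_j'$. There are at most $2k_j^6$ copies, and they are unsound independently. By Lemma 5, failure requires two unsound copies, so
$$\delta_{j+1}\le2k_j^{12}(k_j\delta_j)^2=2^{14j+29}\delta_j^2 .$$
The numbers $e_j=2^{14j+43}\delta_j$ satisfy $e_0\le1/2$ and $e_{j+1}\le e_j^2$. Hence $\delta_j\le2^{-2^j}$.

Since $\delta_j<1$, we have $\alpha(G_j)=a_j$. Lemma 5 gives $a_j/|G_j|\ge1/(2|G_0|)\ge p/124$. Finally, $p\ge p_j$ gives
$$\mathbb P\big[\alpha(G_j(p))<\alpha(G_j)\big]\le2^{-2^j},$$
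which is at most $\delta$ for large $j$. ∎

## 3. Reduction of Theorem 2 to an amplification step

Lemma 5 also gives a first bound for worst-case deletion at density near $1/2$.

**Lemma 6.** *There are arbitrarily large graphs $H$ with $\alpha(H)\ge(1/2-o(1))|H|$ and $h(H)\ge2^{(\log|H|)^{1/3}}$.*

*Proof.* We use the following result of Alon [1, Theorem 1.4], also in [2]. If $d$ is even and $1\le r\le\sqrt d/2$ is an integer, there is a graph $B_0$ on $2^d$ vertices with
$$\alpha(B_0)=\sum_{i\le d/2-r}\binom di\qquad\text{and}\qquad h(B_0)=\Theta(r^2).$$
Take $d$ large, $r=\lfloor d^{0.4}\rfloor$, $s=\lfloor d^{3/4}\rfloor$ and $k=2^d$. Then $\alpha(B_0)=(1/2-o(1))k$ and $h(B_0)>s$.

Give each vertex of $B_0$ its own colour. Define $B_{j+1}=B_j'$, with each vertex inheriting the colour of the vertex it copies. Put $a_j=(k^6+k-1)^j\alpha(B_0)$, so that $\alpha(B_j)\le a_j$.

We claim that, for $0\le j\le s$, deleting at most $s-j$ colour classes and fewer than $2^j$ further vertices from $B_j$ leaves an independent set of size $a_j$.

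For $j=0$ this holds because $h(B_0)>s$. For the inductive step, delete at most $s-j-1$ classes and fewer than $2^{j+1}$ further vertices from $B_{j+1}$. At most one copy of $B_j$ loses $2^j$ or more further vertices. All other copies are sound by induction, so Lemma 5 applies.

Take $H=B_s$. The claim gives $h(H)\ge2^s$ and
$$\alpha(H)=a_s\ge(1-s/k)(1/2-o(1))|H|.$$
Also $\log|H|\le d+7ds\le8d^{7/4}\le s^3$ for large $d$. ∎

The main step repairs an almost linear number of copies at once.

**Proposition 7.** *There is an absolute constant $C\ge1$ such that the following holds for all sufficiently large $m$. Let $H$ have $m$ vertices, and let $b$ be an integer with $m^C\le2^b$ and $b^C<h(H)$. Then there is a graph $G$ with*
$$2^bm\le|G|\le2^b(m+1),\qquad\alpha(G)=2^b\alpha(H),\qquad h(G)\ge2^b/m^C .$$

*Proof of Theorem 2, assuming Proposition 7.* Apply the proposition twice. Each application changes the independence density by a factor $1-o(1)$.

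First take $H$ from Lemma 6 and $b=\lceil4C\log m\rceil$. The hypotheses hold for large $m$. The resulting graph $H_1$ has $|H_1|\le2^{3b/2}$ and $h(H_1)\ge2^{3b/4}\ge|H_1|^{1/2}$.

Now apply the proposition to $H_1$, with $m=|H_1|$ and $b=\lfloor m^{1/(3C)}\rfloor$. The hypotheses again hold for large $m$. The resulting graph has $n\ge2^b$ vertices, so $m\le(2\log n)^{3C}$. Therefore
$$h(G)\ge\frac n{2m^{C+1}}\ge\frac n{(\log n)^K}$$
for a suitable absolute constant $K$. ∎

## 4. Proof of Proposition 7

Put $M=\{0,1\}^b$ and identify $V(H)$ with $[m]$. Note that $b\le m$.

The graph $G$ will contain a copy $H_x$ of $H$ for every $x\in M$. It will also contain a copy for every arc of a digraph whose inner nodes are elements of $M$. Trading the inner nodes of an end-to-end path for its arcs gains one copy. The edges of $G$ will force each such path to name a different *target* $v\in M$ and to exclude $H_v$, which cancels the gain. We can then avoid all damaged copies by making them targets.

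### 4.1. A code and a family of dispersers

Let $\mathbb F$ be the field with $2^{\lceil\log m\rceil}$ elements. Fix distinct $\xi_1,\dots,\xi_m\in\mathbb F$, and for $v\in M$ put $c_i(v)=\sum_{s=1}^bv_s\xi_i^{s-1}$. A nonzero polynomial of degree less than $b$ has fewer than $b$ roots, so
$$|\{i:c_i(v)=c_i(x)\}|<b\qquad\text{whenever }v\ne x.\tag{1}$$

We use the following result.

**Disperser theorem** (Ta-Shma, Umans and Zuckerman [10]). *For $1\le\kappa\le b$ there is a map $E:\{0,1\}^b\times\{0,1\}^d\to\{0,1\}^\mu$, computable in time polynomial in $b$, with $d=O(\log b)$ and $\mu\ge\kappa-O(\log b)$, such that $|E(Y\times\{0,1\}^d)|\ge2^{\mu-1}$ whenever $|Y|\ge2^\kappa$.*

For $4\le j\le b$, take $\kappa=j-3$. Make the output length exactly $j$ by discarding output bits, or by appending $O(\log b)$ freely chosen bits. Both operations preserve coverage of half the range. For $j=2,3$, simply output all strings of length $j$.

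We obtain sets $\Gamma_j(v)\subseteq\{0,1\}^j$ for $v\in M$ and $2\le j\le b$. They have size at most $D=b^{O(1)}$, they are computable in time polynomial in $b$, and
$$\Big|\bigcup_{v\in Y}\Gamma_j(v)\Big|\ge2^{j-1}\qquad\text{whenever }|Y|\ge2^{j-3}.\tag{2}$$

### 4.2. The network and its records

Let $l\le b$ be a large integer, to be fixed in §4.3, and put $L=2^l$.

A *position* is a pair $(\tau,y)$, with *layer* $0\le\tau\le2bl$ and *string* $y\in\{0,1\}^l$. For $0\le i\le b$, layer $2il$ is called *checkpoint* $i$. Place one node at each position in a checkpoint, and $m$ nodes at every other position.

Put a directed *link* from every node at $(\tau,y_1\dots y_l)$ to every node at $(\tau+1,y_2\dots y_l0)$ or $(\tau+1,y_2\dots y_l1)$. A *route* is a path of links from the first layer to the last.

A *record* is a bit string, in a fixed format, that lists:

* a *seed*, consisting of affine maps $\sigma_1,\dots,\sigma_b:\mathbb F_2^b\to\mathbb F_2^l$;
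* a *target* $v\in M$;
* an integer $j$ and elements $\gamma_1,\dots,\gamma_m\in\mathbb F$;
* one node in every layer.

The record is *valid* if the following conditions hold.

* **(R1)** $\gamma_i=c_i(v)$ for every $i\in[m]$.
* **(R2)** $2\le j\le l$, and the first $j$ bits of the string of its node in layer $0$ form an element of $\Gamma_j(v)$. We call this $j$-bit string the record's *prefix*.
* **(R3)** For more than $b/2$ indices $i\in[b]$, its node in checkpoint $i$ has string $\sigma_i(v)$.

By (R3), two valid records with the same seed and the same target list a common node. For distinct targets we can arrange disjoint routes, even in a damaged network.

**Lemma 8.** *Let $Y\subseteq M$ have size at most $L/100$, and let at most $L/100$ positions be declared faulty. Then there are valid records, one for each target $v\in Y$, with a common seed and pairwise distinct prefixes, whose listed nodes form pairwise disjoint routes avoiding all faulty positions.*

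*Proof.* **Good strings.** For strings $y,z\in\{0,1\}^l$, the links determine a unique sequence of positions from $(2il,y)$ to $(2il+l,z)$. They also determine a unique sequence from $(2il-l,z)$ to $(2il,y)$. Omit the first sequence if $i=b$ and the second if $i=0$.

For uniformly random $y,z$, the union of these sequences has at most one position in each layer, and that position is uniform in its layer. The union therefore contains a faulty position with probability at most $1/100$.

Call $y$ *$i$-good* if the union is free of faults for at least three quarters of the choices of $z$. By Markov's inequality, at most $4L/100$ strings are not $i$-good.

We next choose, for each $i$, an injection $y_i$ from $Y$ to the $i$-good strings.

**Checkpoint 0.** Call a string $g$ of length $2\le j\le l-2$ *usable* if at least half of its extensions to length $l$ are $0$-good. For each $j$, the unusable strings form a fraction at most $8/100<1/4$.

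Given a nonempty $Y'\subseteq Y$, choose $j$ with $2^{j-3}<|Y'|\le2^{j-2}$. Then $2\le j\le l-2$. By (2), the set $\bigcup_{v\in Y'}\Gamma_j(v)$ contains at least
$$2^{j-1}-2^{j-2}\ge|Y'|$$
usable strings. Hall's theorem now gives distinct usable strings $g_v$, of possibly different lengths, with $g_v\in\Gamma_{|g_v|}(v)$.

Process the targets in order of decreasing $|g_v|$. Give each a previously unused $0$-good extension $y_0(v)$ of $g_v$. To see that this is possible, put $j=|g_v|$. At least $2^{l-j-1}$ extensions of $g_v$ are $0$-good. An earlier target $v'$ can have used one only if $g_{v'}$ properly extends $g_v$, and there are fewer than $2^{l-j-1}$ such strings of length at most $l-2$.

**The other checkpoints.** Choose $\sigma_1,\dots,\sigma_b$ independently and uniformly. Say that $v$ *fails at $i$* if $\sigma_i(v)$ is not $i$-good, or if it equals $\sigma_i(v')$ for some other $v'\in Y$. This has probability at most $4/100+1/100<1/16$, independently for different $i$.

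So $v$ fails at $b/2$ or more indices with probability at most $2^b16^{-b/2}=2^{-b}$. Since $|Y|<2^b$, we can fix a seed for which this happens to no target.

Set $y_i(v)=\sigma_i(v)$ whenever $v$ does not fail at $i$. Extend $y_i$ arbitrarily to an injection from $Y$ to the $i$-good strings.

**Connecting the checkpoints.** For $v\in Y$ and $0\le i<b$, at least half of the strings $z$ give a fault-free sequence of positions
$$(2il,y_i(v))\ \longrightarrow\ (2il+l,z)\ \longrightarrow\ (2il+2l,y_{i+1}(v)).$$
Choose such a $z$ uniformly, independently for all $v$ and $i$.

Consider a position $s$ layers after checkpoint $i$, where $1\le s\le l$. The string visited by $v$ in this layer consists of the last $l-s$ bits of $y_i(v)$, followed by the first $s$ bits of $z$. Since $y_i$ is injective, at most $2^s$ targets can visit the position. Each does so with probability at most $2^{1-s}$. The same holds, symmetrically, before checkpoint $i+1$.

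Thus visits to a position outside the checkpoints are independent events of total probability at most $2$. The probability of $m$ or more visits is at most $2^m/m!$. There are at most $3m^22^m$ positions, so for large $m$ some choice gives fewer than $m$ visits to every position.

Assign distinct nodes to the visits at each position. The resulting routes are disjoint and avoid the faults. With prefix $g_v$ and $\gamma_i=c_i(v)$, they give valid records. ∎

### 4.3. The graph

Conditions (R1)–(R3) can be checked by a Boolean circuit with $m^{O(1)}$ gates of fan-in at most two, uniformly for $l\le b\le m$. Append the values of all gates to the record, and include their correctness in the definition of validity. Validity is now a conjunction of $m^{O(1)}$ constraints, each on at most three bits.

A *frame* is a set of bits of the record together with a list of allowed values. We use three kinds:

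* each constraint, with its satisfying assignments allowed;
* each single bit, with both values allowed;
* for each $i\in[m]$, the *$i$th marking frame*, consisting of the bits of $j$ and $\gamma_i$, with all values $2\le j\le l$ and $\gamma_i\in\mathbb F$ allowed.

Number the frames $1,\dots,F$. Both $F$ and the number of allowed values per frame are $m^{O(1)}$.

**The digraph.** Replace each link $uu'$ by a chain of nodes $u=u_0,u_1,\dots,u_F=u'$, in which the intermediate nodes are new. From $u_{f-1}$ to $u_f$, put one arc for each allowed value of frame $f$. Omit an arc if one of its bits disagrees with the name of $u$ or $u'$ in the record's entry for the corresponding layer.

Nodes in layers $0$ and $2bl$ are *terminals*. All other nodes, including the new ones, are *inner*. A directed path is *complete* if it contains two terminals.

The total number of nodes and arcs is at most $Lm^{C_0}$, for an absolute constant $C_0$. Fix $C\ge C_0+2$ large enough that $2b^2D\le b^C$. Let $l$ be the largest integer with $2^lm^{C_0+1}\le2^b$. Then
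$$L>\frac{2^b}{2m^{C_0+1}}\ge\frac m2,\tag{3}$$
and there are at most $2^b/m$ nodes and arcs. Identify the inner nodes with distinct elements of $M$, arbitrarily.

**Conflicts.** Two distinct arcs *conflict* if at least one of the following holds.

* **(C1)** They have the same tail or the same head.
* **(C2)** They lie in the chains of the same link, or of two consecutive links, and assign different values to some bit.
* **(C3)** They assign different values to some bit of the seed.

**Marks.** Consider a link leaving the node in layer $0$ with string $w$. In its chain, let $a$ be the arc of the $i$th marking frame with value $(j,\gamma)$. We say that $a$ *marks* the pair $(x,i)$ for every $x\in M$ such that
$$w_1\dots w_j\in\Gamma_j(x)\qquad\text{and}\qquad c_i(x)=\gamma .$$
No other arcs mark anything.

**The graph $G$.** Take disjoint copies of $H$, one copy $H_x$ for each $x\in M$ and one copy $H_a$ for each arc $a$. Then do the following.

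* **(E1)** Join $H_a$ to $H_{a'}$ if $a$ and $a'$ conflict.
* **(E2)** Join $H_a$ to $H_x$ if the inner node $x$ is an end of $a$.
* **(E3)** If $a$ marks $(x,i)$, join $H_a$ to vertex $i$ of $H_x$. Also join $H_a$ to vertex $i$ of $H_{a'}$ for every arc $a'$ having $x$ as an end. In the case $a'=a$, delete that vertex instead.

There are at most $2^b/m$ arcs, so $2^bm\le|G|\le2^b(m+1)$.

### 4.4. The independence number

There are no edges between different copies $H_x$, so $\alpha(G)\ge2^b\alpha(H)$. For the reverse inequality, let $I$ be independent. We show that $I$ meets at most $2^b$ copies.

Call an arc *used* if its copy meets $I$. By (E1), used arcs do not conflict. The digraph is acyclic, so by (C1) the used arcs form node-disjoint directed paths. Let $X\subseteq M$ be the set of inner nodes on these paths, and let $P$ be the number of complete paths among them.

A path with $e$ arcs contains $e-1$ inner nodes if it is complete, and at least $e$ otherwise. Hence there are at most $|X|+P$ used arcs. By (E2), $I$ misses $H_x$ for every $x\in X$.

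Consider a complete path. By (C2), all its chains spell out the same record. This record satisfies every constraint, so it is valid. By the rule for omitting arcs, it lists the nodes of the route that the path follows.

By (C3), all complete paths have the same seed. They are node-disjoint, so (R3) shows that their targets are distinct.

Let $v$ be one of these targets. By (R1) and (R2), for every $i\in[m]$ some used arc marks $(v,i)$. By (E3), $I$ misses $H_v$, and it also misses $H_{a'}$ for every arc $a'$ having $v$ as an end. In particular $v\notin X$.

Thus $I$ misses at least $|X|+P$ of the copies indexed by $M$, and meets at most $|X|+P$ of the copies indexed by arcs. It meets at most $2^b$ copies in all. Therefore $\alpha(G)=2^b\alpha(H)$.

### 4.5. Avoiding a given set

Let $Z\subseteq V(G)$ have size at most $L/100$. We construct a maximum independent set disjoint from $Z$.

Let $Y=\{x\in M:H_x\cap Z\ne\varnothing\}$. Associate each original network node with its own position. Associate the arcs and intermediate nodes of each chain with the position of the tail of its link. Declare a position faulty if the copy of an associated arc or inner node meets $Z$. Both $|Y|$ and the number of faulty positions are at most $L/100$.

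Apply Lemma 8. For each $v\in Y$, follow its route, choosing at every step the arc that agrees with its record. This gives $|Y|$ node-disjoint complete paths.

The chosen arcs do not conflict. Disjointness rules out (C1). It also ensures that chosen arcs on the same or consecutive links come from one record, which rules out (C2). The common seed rules out (C3).

Let $X$ be the set of inner nodes on these paths. The routes avoid all faults, so $X\cap Y=\varnothing$ and no chosen arc has a copy meeting $Z$.

*Select* the copies of the $|X|+|Y|$ chosen arcs, together with the copies $H_x$ for $x\notin X\cup Y$. Exactly $2^b$ copies are selected, and none meets $Z$. There are no edges of type (E1) or (E2) between them.

It remains to deal with (E3). Fix $x\in M\setminus Y$. The path with target $v$ and prefix $g_v$ marks $(x,i)$ only if
$$g_v\in\Gamma_{|g_v|}(x)\qquad\text{and}\qquad c_i(v)=c_i(x).$$
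The prefixes are distinct, so at most $bD$ targets satisfy the first condition. For each of them, (1) leaves fewer than $b$ indices $i$. Hence the chosen arcs mark at most $b^2D$ pairs with first coordinate $x$.

Whenever a chosen arc marks $(x,i)$, discard vertex $i$ from $H_x$ and from the copies of all arcs having $x$ as an end. This removes every edge of type (E3) between selected copies. It also accounts for any vertex that (E3) deleted from a selected copy.

Each selected copy belongs either to an element outside $Y$, or to an arc with no end in $Y$. It therefore loses at most $2b^2D\le b^C<h(H)$ vertices, and still contains an independent set of size $\alpha(H)$.

The union of these sets is independent in $G$, avoids $Z$, and has size $2^b\alpha(H)=\alpha(G)$. By (3), for large $m$,
$$h(G)>\frac L{100}\ge\frac{2^b}{m^C}.$$
This proves Proposition 7, and with it Theorem 2. ∎

## 5. Regular graphs

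*Proof of Corollary 3.* Given $G$, let $U$ be the disjoint union of two copies of $G$. Define $G^+$ on $V(U)\times\{0,1\}$ as follows. Each of the two halves induces $U$. The vertices $(u,0)$ and $(v,1)$ are adjacent exactly when $uv\notin E(U)$, including when $u=v$. Then $G^+$ has $4|G|$ vertices and is regular of degree $2|G|$.

An independent set of $G^+$ corresponds to two independent sets $A,B$ of $U$ that are completely joined to each other in $U$. If one is empty, the total size is at most $\alpha(U)=2\alpha(G)$. Otherwise both lie in one copy of $G$, and the total size is again at most $2\alpha(G)$.

So $G^+$ has half the independence density of $G$, and it contains $U$ as an induced subgraph with the same independence number. It follows that $h(G^+)\ge h(U)=h(G)$, and that
$$\mathbb P\big[\alpha(G^+(p))<\alpha(G^+)\big]\le2\,\mathbb P\big[\alpha(G(p))<\alpha(G)\big].\qquad∎$$

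## 6. The monotone game

*Proof of Theorem 4.* Each player is right with probability exactly $1/2$, which gives the upper bound. The value is nondecreasing in the height of the stacks, since extra hats can be ignored. For the lower bound we use the tribes function of Ben-Or and Linial [3].

Fix $t$ and $0<\lambda<\ln2$, and let $w\to\infty$. Use $T=\lfloor\lambda2^{wt}\rfloor$ disjoint groups of $w$ positions. Let $\mathcal E$ be the event that some group is entirely black on all $t$ stacks. Then $\mathbb P(\mathcal E)\to1-e^{-\lambda}$.

Player $i$ finds the groups that are entirely black on all the other stacks. Their number $R_i$ is binomial with mean $(1+o(1))\lambda2^w$, so $R_i2^{-w}\to\lambda$ in probability.

Let $\mathcal A_i$ be the family of stacks that are entirely black on at least one of these groups. It is monotone, and its measure is
$$1-(1-2^{-w})^{R_i}.$$
This converges in probability to $1-e^{-\lambda}<1/2$.

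When the measure is at most $1/2$, the player enlarges $\mathcal A_i$ to a monotone family of measure exactly $1/2$, by repeatedly adding a maximal nonmember, and names that family. Otherwise she answers arbitrarily.

On $\mathcal E$, the stack of player $i$ lies in $\mathcal A_i$ for every $i$. The team therefore wins with probability at least $1-e^{-\lambda}-o(1)$. Letting $\lambda\uparrow\ln2$ completes the proof. ∎
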